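\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\Sp}{\mathbb S}\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}\newcommand{\kk}{\mathfrak k}\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\evol}{evol}\DeclareMathOperator{\Evol}{Evol}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\re}{Re}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1.}\quad}
\newenvironment{stm}[1]{\hd{#1}\itshape}{\par}
\newcommand{\pf}{\hd{Proof}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\title{Lie group structures on groups of holomorphic maps\\ on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

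\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finite-dimensional complex Lie group. We prove that the group $\OO(M,K)$ of holomorphic maps, with the compact open topology, is a regular complex Fr\'echet--Lie group whenever $M$ is a smooth affine variety or a strictly pseudoconvex domain, of any dimension. Among the parabolic and the hyperconvex Stein manifolds we determine exactly those for which this holds for all $K$. In the parabolic case the condition is that the homology of $M$ is finitely generated. In the hyperconvex case there is a second obstruction, which is read off from the sublevel sets of the extremal plurisubharmonic function. It leads to a bounded contractible Stein domain $M\subseteq\C^2$ for which $\OO(M,K)$ has such a structure only if the Lie algebra of $K$ is solvable.

AMS Classification: 22E65, 22E67, 32E10, 32Q56, 32U35
\end{abstract}

\section*{Introduction}

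For a complex manifold $M$ and a complex Lie group $K$ with Lie algebra $\kk$, the holomorphic maps $M\to K$ form a topological group $\OO(M,K)$ with respect to the compact open topology. Its Lie algebra ought to be the current algebra $\OO(M,\kk)$. But if $M$ is not compact, there is no evident chart. A map close to $\1$ is restricted only on a compact set, and the exponential function is in general not locally surjective. This paper is concerned with the existence of a Lie group structure when $M$ is a Stein manifold of arbitrary dimension and $K$ is finite-dimensional.

The problem goes back to Neeb and Wagemann [NW08]. They call a complex Lie group structure on $\OO(M,K)$ \emph{compatible with evaluations} if its Lie algebra is $\OO(M,\kk)$ and each evaluation $\ev_x\colon\OO(M,K)\to K$ is holomorphic with differential $\ev_x$. They show that at most one regular structure of this kind exists ([NW08, Cor.~III.7]). If it exists and induces the compact open topology, we say that $\OO(M,K)$ has a \emph{natural Lie group structure}.

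For finitely generated $\pi_1(M)$, natural structures are obtained in [NW08] if $\kk$ is solvable, and if $M$ is a curve, where $K$ may even be a Banach--Lie group. The groups attached to curves are studied further in [LW14]. Their construction rests on the logarithmic derivative and on the fact that the Maurer--Cartan equation is empty in dimension one. Later work on differentiable maps extends this method to products of intervals and compact manifolds ([Al21], [GS22]). For a general source of higher dimension, the Maurer--Cartan equation is a nonlinear condition of infinite codimension on a Fr\'echet space, and the method no longer applies. The closest result we know of in this situation is topological. If $M$ has a strictly plurisubharmonic Morse exhaustion with finitely many critical points, then L\'arusson [La15] shows that $\OO(M,K)$ is an absolute neighborhood retract, and hence a topological manifold.

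Our first result provides the Lie group structure.

\begin{stm}{Theorem 1}
Let $M$ be a smooth connected affine variety, a relatively compact strictly pseudoconvex domain with $C^2$-boundary in a Stein manifold, or a finite product of such manifolds. Then $\OO(M,K)$ has a natural Lie group structure for every finite-dimensional complex Lie group $K$. A map $N\to\OO(M,K)$ on a complex locally convex manifold $N$ is holomorphic if and only if the associated map $N\times M\to K$ is holomorphic.
\end{stm}

Affine varieties and strictly pseudoconvex domains are the model cases of two larger classes. A Stein manifold is \emph{parabolic} if every plurisubharmonic (psh) function on it which is bounded above is constant. It is \emph{hyperconvex} if it has a proper continuous psh function $M\to[-1,0[$. For both classes we obtain a complete answer.

\begin{stm}{Theorem 2}
For a parabolic Stein manifold $M$, the following are equivalent:
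\begin{enumerate}
\item[\rm(1)] $\OO(M,K)$ has a natural Lie group structure for every finite-dimensional complex Lie group $K$.
\item[\rm(2)] $H_*(M,\Z)$ is finitely generated.
\end{enumerate}
\end{stm}

For hyperconvex $M$, we choose a closed coordinate ball $B\subseteq M$ and consider its relative extremal function and the following sublevel sets:
\[
\omega:=\sup\{u\text{ psh on }M\colon u\le0,\ u|_B\le-1\},\qquad M_t:=\{\omega<-e^{-t}\},\quad t\in\N .
\]

\begin{stm}{Theorem 3}
For a hyperconvex Stein manifold $M$, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\OO(M,K)$ has a natural Lie group structure for every finite-dimensional complex Lie group $K$.
\item[\rm(2)] There is an $a\in\N$ such that $H_*(M,M_t;\Z)\to H_*(M,M_{t+a};\Z)$ is zero for all $t\in\N$.
\end{enumerate}
\end{stm}

Up to a change of $a$, condition (2) says that $H_*(M,\Z)$ is finitely generated and that every cycle in $M_t$ which bounds in $M$ already bounds in $M_{t+a}$. This is not a condition on the homotopy type of $M$.

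\begin{stm}{Theorem 4}
There is a bounded contractible hyperconvex domain $M\subseteq\C^2$ with the following property. If $K$ is a finite-dimensional complex Lie group and $\kk$ is not solvable, then $\OO(M,K)$ carries no regular complex Lie group structure compatible with evaluations, for any topology.
\end{stm}

For other Stein manifolds we have a sufficient condition (Theorem~III.5) and a necessary one (Proposition~V.1), but no characterization. We do not treat infinite-dimensional $K$.

Our charts are obtained as limits. A semisimple group $K$ contains an open subset $L\cong\C^n$, so that $\OO(M,K)$ contains the Fr\'echet space $\OO(M,L)$, though not as an open subset. We move larger and larger families of maps into $L$ by automorphisms of the mapping space, and we compensate each move by an automorphism of the Fr\'echet space. This scheme is modeled on Wold's treatment of increasing unions of Runge Fatou--Bieberbach domains [Wo05]. The moves come from an Oka principle on the holomorphic hull of a set of pairs consisting of a map and a point, in the spirit of the Arens--Royden theory of commutative Banach algebras (cf.\ [Rae77]).

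In Section~I we reduce the problem to finding a single chart for semisimple $K$. Section~II introduces admissible Stein manifolds and contains the approximation result from which the chart is built in Section~III. In Section~IV we verify admissibility, which proves Theorem~1 and the implications (2)$\Rightarrow$(1). Section~V contains the converse implications and Theorem~4. Four finite-dimensional lemmas are deferred to an appendix.

\subsection*{Preliminaries}

For locally convex manifolds and Lie groups we refer to [NW08] and [GN26]. We put $I=[0,1]$ and write $\Delta$ for the open unit disc. A complex Lie group $G$ with Lie algebra $\g$ is \emph{regular} if each $\xi\in C^\infty(I,\g)$ is the logarithmic derivative $\gamma^{-1}\gamma'$ of a path $\gamma=\Evol_G(\xi)$ starting in $\1$, and the map $\evol_G(\xi):=\gamma(1)$ is holomorphic.

From now on $K$ is a finite-dimensional complex Lie group, $M$ is a connected Stein manifold of dimension $d\ge1$, and $A:=\OO(M)$. We write $\|f\|_D:=\sup_D|f|$. Homology and cohomology have integral coefficients. Besides standard facts on Stein manifolds and from homotopy theory, we use the following results.

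\begin{enumerate}
\item[(F1)] (Oka--Grauert principle; [Gr58], [Fo17, Th.~5.4.4]) Let $Z$ be a Stein manifold, $P\subseteq Z$ compact and holomorphically convex, and $Z'\subseteq Z$ a closed analytic subset. A continuous map $Z\to K$ which is holomorphic near $P$ and on $Z'$ is homotopic, relative to $Z'$, to holomorphic maps which approximate it arbitrarily well on $P$. Moreover, $\OO(Z,K)\to C(Z,K)$ is a weak homotopy equivalence.
\item[(F2)] ([H\"o90, Ch.~IV, V]) A continuous psh function $u$ on a Stein manifold has the same maximum on a compact set as on its holomorphically convex hull. The sets $\{u<c\}$ are Stein and Runge.
\item[(F3)] If $M$ is parabolic, then $A\cong\OO(\C^d)$ as a Fr\'echet space ([AKT89]; see also [AS14]). If $M$ is hyperconvex, then $A\cong\OO(\Delta^d)$ ([Za74], [Ay88]).
\item[(F4)] ([AL92], [FR93]) For $n\ge2$, each polynomial vector field on $\C^n$ is a finite sum of complete holomorphic vector fields.
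\end{enumerate}

We also use repeatedly an elementary fact on metric spaces. If $u_\nu\to u$ uniformly, $u$ has relatively compact image and $F$ is continuous, then $F\circ u_\nu\to F\circ u$ uniformly.

\section*{I. Generalities on charts for groups of holomorphic maps}

In this section we show that one chart suffices to produce the natural Lie group structure, and that only semisimple target groups have to be considered.

\hd{Definition I.1}
Let $D$ and $Y$ be finite-dimensional complex manifolds. A \emph{holomorphic curve} in a subset of $\OO(D,Y)$ is a map $\gamma$ from a disc into this subset for which $(\zeta,x)\mapsto\gamma(\zeta)(x)$ is holomorphic. A map between such subsets, or subsets of complex locally convex spaces, is called \emph{holomorphic} if it is continuous and takes holomorphic curves to holomorphic curves. For maps from open subsets of locally convex spaces to Fr\'echet spaces, this is the usual notion ([BS71]). Locally uniform limits of holomorphic maps into Fr\'echet spaces are holomorphic.

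A \emph{chart} of $\OO(M,Y)$ is a biholomorphic map from a non-empty open subset of $\OO(M,Y)$ onto an open subset of a Fr\'echet space.

\begin{stm}{Proposition I.2}
If $G:=\OO(M,K)$ has a chart, then it has a natural Lie group structure. A map $f\colon N\to G$ on a complex locally convex manifold is then holomorphic if and only if $f^\wedge\colon N\times M\to K$, $(n,x)\mapsto f(n)(x)$, is holomorphic.
\end{stm}

\pf Translations of $G$ are biholomorphic, so the translates of the chart form a holomorphic atlas. The holomorphic curves of this manifold are those of Definition~I.1. Since $M$ is locally compact, $f$ is continuous if and only if $f^\wedge$ is. Testing on curves now gives the last assertion.

Put $\g:=\OO(M,\kk)$. It follows that the evaluation $G\times M\to K$ and the group operations are holomorphic. So are the maps $\exp\colon\g\to G$ and $\evol\colon C^\infty(I,\g)\to G$, which we define pointwise on $M$.

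The differentials of the evaluations define a continuous linear map $\iota\colon T_{\1}G\to\g$ with $\iota\circ T_0(\exp)=\id$. To see that $\iota$ is injective, let $\gamma$ be a holomorphic curve with $\gamma(0)=\1$ and $\iota(\gamma'(0))=0$. Its pointwise logarithmic derivative $\xi$ is a holomorphic curve in $\g$ with $\xi(0)=0$. We have $\gamma(\zeta)=\evol(\xi_\zeta)$ for $\xi_\zeta(s):=\zeta\,\xi(s\zeta)$. The derivative of $\zeta\mapsto\xi_\zeta$ vanishes in $0$, and therefore $\gamma'(0)=0$.

Thus $\iota$ is a topological isomorphism. It preserves brackets because the evaluations are homomorphisms. Finally, for $\xi\in C^\infty(I,\g)$ the path $s\mapsto\evol(s\,\xi(s\,\cdot))$ is smooth, and evaluation shows that its logarithmic derivative is $\xi$. Hence $G$ is regular. \qed

\begin{stm}{Lemma I.3}
Suppose that $H_1(D)\to H_1(M)$ is surjective for some compact set $D\ne\emptyset$. If $\OO(M,K)$ has a chart for every $1$-connected semisimple group $K\neq\{\1\}$, then it has a chart for every $K$.
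\end{stm}

\pf Let $\tilde K$ be the universal cover of the identity component $K_0$, and fix $x_0\in D$. If $g\in\OO(M,K)$ maps $D$ into a small contractible identity neighborhood, then it induces the zero map $H_1(M)\to H_1(K_0)=\pi_1(K_0)$. It therefore has a unique lift $\tilde g\colon M\to\tilde K$ with $\tilde g(x_0)$ close to $\1$. The lift depends continuously on $g$, and holomorphic curves lift to holomorphic curves. Thus $\OO(M,\tilde K)\to\OO(M,K)$ is biholomorphic near $\1$.

By the Levi decomposition, $\tilde K$ is biholomorphic to $K_1\times\C^m$, where $K_1$ is $1$-connected and semisimple. Hence $\OO(M,\tilde K)$ is biholomorphic to $\OO(M,K_1)\times A^m$. \qed

\section*{II. Approximation by finite-dimensional families}

Here we isolate the properties of $M$ on which our construction depends. They allow us to approximate bounded sets of maps $M\to K$ by an entire family with finitely many parameters, on several subsets of $M$ at once (Proposition~II.4).

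\hd{Definition II.1}
We write $SX$ for the unreduced suspension of a space $X$. A \emph{stable compression} of $M$ into a compact subset $D_*$ with non-empty interior is a homotopy $h_s\colon SM\to SM$, $s\in I$, which fixes the two poles and satisfies $h_0=\id$ and $h_1(SM)\subseteq SD_*$. Its existence implies that $H_*(D_*)\to H_*(M)$ is surjective.

\begin{stm}{Lemma II.2}
If $H_*(M)$ is finitely generated, then $M$ has a stable compression.
\end{stm}

\pf Triangulate $M$. Then $SM$ is a simply connected CW complex with finitely generated homology, hence homotopy equivalent to a finite complex ([Ha02, Prop.~4C.1]). Its identity map is therefore homotopic to a map $h_1$ into $SD_*$, for a large finite subcomplex $D_*$. After a homotopy in $SD_*$, the map $h_1$ fixes the poles. The tracks of the poles are then loops in $SM$. They are contractible, so the homotopy extension property allows us to make them constant. \qed

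\hd{Definition II.3}
We call $M$ \emph{admissible} if $A\cong A\times A$ as Fr\'echet spaces and there exist
\begin{itemize}
\item a stable compression $h$ of $M$ into a set $D_*$,
\item sequences $e_j\in A$ and $c_j\in A'$ with $f=\sum_jc_j(f)e_j$ pointwise, for all $f\in A$,
\item continuous psh functions $\psi_j\colon M\to\R$,
\end{itemize}
with the following two properties.
\begin{enumerate}
\item[(A1)] For each compact $D\subseteq M$, the function $f\mapsto\sup_j|c_j(f)|\,\|e^{\psi_j}\|_D$ is a continuous seminorm on $A$.
\item[(A2)] Each point of $M$ has an open neighborhood $O$ for which there are a compact set $C\supseteq O\cup D_*$ and a connected open set $\Omega\supseteq C$ with
\[
h_s(SO)\subseteq SC\quad(s\in I)\qquad\text{and}\qquad\sum_j\|e^{-\psi_j}\|_O\,\|e_j\|_\Omega<\infty .
\]
\end{enumerate}

\medskip
For the rest of this section, $M$ is admissible and $K\ne\{\1\}$ is $1$-connected and semisimple. Then $K$ is a linear algebraic group, and we regard it as a closed algebraic submanifold of some $\C^q$. We put $K_\eta:=\{v\in K\colon|v-\1|\le\eta\}$ and fix any $\eta>0$ for which $K_\eta$ lies in a contractible subset of $K$.

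Choose an exhaustion $D_0\Subset D_1\Subset\cdots$ of $M$ by connected Runge domains. By (A1), all $c_j$ are continuous for the sup norm on one compact set. We take $D_0$ so large that it contains this set and $D_*$. Then the $c_j$ extend continuously to $\OO(D_0)$. We apply them componentwise to $\C^q$-valued maps.

Next we choose an increasing function $\varphi\colon\N\to\N$ with $\varphi(k)>k$ such that the seminorm in (A1) for $\overline{D_k}$ is bounded by a multiple of the sup norm on a compact subset of $D_{\varphi(k)}$. A set of vector-valued holomorphic maps on $M$ is called \emph{$k$-bounded} if it is uniformly bounded on each compact subset of $D_k$. Finally, we put
\[
W:=\{g\in\OO(M,K)\colon\|g-\1\|_{D_0}<\eta\}.
\]

\begin{stm}{Proposition II.4}
Let $m\in\N$ and $\eps>0$, and for $1\le k\le m$ let $E_k\subseteq W$ be $\varphi(k)$-bounded. Then there are a continuous linear map $i\colon\OO(D_0,\C^q)\to\C^l$, for some $l$, and a holomorphic map $r\colon\C^l\times M\to K$ with
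\[
|r(i(g),x)-g(x)|<\eps\qquad\text{for}\quad g\in E_k,\ x\in D_k,\ 1\le k\le m.
\]
\end{stm}

\pf \textbf{Step 1: The hull.} We consider the metrizable space $Z:=\C^q\times M\times(\C^q)^\N$, with coordinates $(v,x,w_1,w_2,\ldots)$, and its relatively compact subset
\[
E:=\{(g(x),x,c_1(g),c_2(g),\ldots)\colon g\in E_k,\ x\in D_k,\ 1\le k\le m\}.
\]
We may assume that $E\neq\emptyset$. Let $Z_n\subseteq Z$ be the Stein manifold defined by $w_j=0$ for $j>n$. Let $\Sigma_n\subseteq Z_n$ be the holomorphically convex hull of the projection of $\overline E$ to $Z_n$. Then $\Sigma_{n+1}$ projects into $\Sigma_n$.

Let $\Sigma\supseteq E$ be the compact set of all points of $Z$ which project into $\Sigma_n$ for every $n$. If a function $u$ on $\Sigma$ is a uniform limit of holomorphic functions of finitely many coordinates, then
\[
\|u\|_\Sigma=\|u\|_E.\tag{2.1}
\]
In particular, $v(\Sigma)\subseteq K$.

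\textbf{Step 2: Points of $\Sigma$ are partially defined maps into $K$.} By the choice of $\varphi$, there is a constant $C_0$ such that
\[
|w_j|\,e^{\psi_j(x)}\le C_0\qquad\text{for all }j
\]
holds on $E$. The left hand sides are continuous psh functions, so by (F2) these inequalities hold on $\Sigma$.

For $\sigma\in\Sigma$ put $F_\sigma:=\sum_jw_j(\sigma)e_j$. If $O,C,\Omega$ are as in (A2), then this series converges uniformly on $\{\sigma\in\Sigma\colon x(\sigma)\in O\}\times\Omega$. Finitely many sets $O$ cover $x(\Sigma)$. Hence (2.1) applies to
\[
F_\sigma(x(\sigma))-v(\sigma),\qquad F_\sigma(z)-\1,\qquad p(F_\sigma(z)),
\]
where $z\in D_*$ and $p$ is a polynomial vanishing on $K$. At a point of $E$ coming from $g$ we have $F_\sigma=g$. We conclude that
\[
F_\sigma(x(\sigma))=v(\sigma)\quad\text{and}\quad F_\sigma(D_*)\subseteq K_\eta\qquad\text{for all }\sigma\in\Sigma.
\]
Since $\Omega$ is connected and $D_*$ has interior points, the identity theorem gives $F_\sigma(\Omega)\subseteq K$ for $x(\sigma)\in O$.

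\textbf{Step 3: The map $v\colon\Sigma\to K$ is null-homotopic.} By (A2) and Step~2, the formula
\[
[\sigma,t]\mapsto(SF_\sigma)\big(h_s[x(\sigma),t]\big),\qquad s\in I,
\]
defines a homotopy of maps $S\Sigma\to SK$. It starts with $Sv$ and ends with a map into $SK_\eta$. Therefore $Sv$ is null-homotopic.

Consider the principal $K$-bundle over $SK$ with clutching function $\id_K$. Its pullback under $Sv$ has clutching function $v$, and it is trivial. So $v$ is a product of two maps which extend to the cone over $\Sigma$. As $K$ is connected, $v$ is null-homotopic.

\textbf{Step 4: Approximation.} Let $\pi$ be a holomorphic retraction of a neighborhood of $K$ in $\C^q$ onto $K$. Since $K$ is an absolute neighborhood retract, $\pi\circ v$ is null-homotopic on an open neighborhood of $\Sigma$ in $Z$. This neighborhood contains $\Sigma_n$ for some $n$. Indeed, all $\Sigma_n$ lie in one compact subset of $Z$, and every accumulation point of a sequence $\sigma_n\in\Sigma_n$ belongs to $\Sigma$.

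Cutting off the null-homotopy, we obtain a continuous map $Z_n\to K$ which equals $\pi\circ v$ near $\Sigma_n$. By (F1) there is a holomorphic map $r_0\colon Z_n\to K$ with $|r_0-v|<\eps/2$ on $\Sigma_n$. By Step~2, the series $\sum_jw_je_j(x)$ converges to $v$ uniformly on $\Sigma$. Hence, for large $n'\ge n$, the maps $i(g):=(c_1(g),\ldots,c_{n'}(g))$ and
\[
r(w_1,\ldots,w_{n'},x):=r_0\Big(\sum_{j\le n'}w_je_j(x),\,x,\,w_1,\ldots,w_n\Big)
\]
have the required property. \qed

\section*{III. Construction of a chart}

The goal of this section is Theorem~III.5, which gives natural Lie group structures for all admissible manifolds. We first construct a chart for the target $K\times\C$, using the additional component to store the parameters from Proposition~II.4. Afterwards we remove this component.

We keep the setting of Proposition~II.4. Let $L\cong\C^n$ be the open identity neighborhood of $K$ from Lemma~A.1, and take $\eta$ so small that $K_\eta\subseteq L$.

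\hd{Definition III.1}
With $D_\infty:=M$, we put
\[
X_k:=\OO(D_k,K\times\C)\ \supseteq\ Y_k:=\OO(D_k,L\times\C),\qquad0\le k\le\infty.
\]
Then $X_k$ is closed in $\OO(D_k,\C^{q+1})$, and $Y_k\cong\OO(D_k,\C^{n+1})$ is a Fr\'echet space. We fix complete metrics $d_k$ on $X_k$ and $d_k'$ on $Y_k$ which come from these Fr\'echet spaces.

An \emph{automorphism of $X$} is a family of biholomorphic maps $X_k\to X_k$, $0\le k\le\infty$, which commute with restrictions. Automorphisms of $Y$ are defined in the same way. We suppress restriction maps from the notation. By Montel's Theorem, a subset of $X_\infty$ is $k$-bounded if and only if it is relatively compact in $X_k$. So automorphisms of $X$ preserve $k$-boundedness.

\begin{stm}{Lemma III.2}
For $1\le k\le m$, let $E_k\subseteq W\times A$ be $\varphi(k)$-bounded. Let $P\subseteq L$ be compact and put $E_k':=\{(g,f)\in E_k\colon g(D_k)\subseteq P\}$. Then there are an automorphism $\sigma$ of $X$ and a sequence of automorphisms $\tau_\nu$ of $Y$ such that, for $1\le k\le m$:
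\begin{enumerate}
\item[\rm(1)] $\sigma(p)(D_k)\subseteq K_{\eta/2}\times\C$ for all $p\in E_k$.
\item[\rm(2)] $\tau_\nu(p)\to\sigma(p)$ and $\tau_\nu^{-1}\sigma(p)\to p$ in $Y_k$, uniformly for $p\in E_k'$.
\end{enumerate}
\end{stm}

\pf Let $P^\sharp$ and $a_\nu$ be as in Lemma~A.2. The values $g(x)$, for $(g,f)\in E_k$ and $x\in D_k$, lie in a compact subset of $K$. So there is an $\eps>0$ such that, for these values and for $u\in K$ with $|u-g(x)|<2\eps$, we have
\[
u^{-1}g(x)\in K_{\eta/2},\qquad\text{and}\qquad(u,g(x))\in P^\sharp\ \text{ if }g(x)\in P.\tag{3.1}
\]
Apply Proposition~II.4, with this $\eps$, to the first components of the sets $E_k$. We obtain $l$, $i$ and $r$.

Choose a continuous linear map $\ell\colon\OO(D_0)\to\C^l$ with a linear right inverse $\C^l\to A$. It splits all spaces $\OO(D_k)$ as $\C^l\times\ker\ell$, compatibly with restrictions. Accordingly we write the elements of $X_k$ as $(g,y,f_0)$. For $\eps'>0$ we define automorphisms of $X$ by
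\[
\sigma_1(g,y,f_0):=(g,\,i(g)+\eps'y,\,f_0),\qquad\sigma_2(g,y,f_0):=(r(y,\cdot)^{-1}g,\,y,\,f_0),
\]
and we put $\sigma:=\sigma_2\sigma_1$. Both $i(g)$ and $y$ are bounded on $E_k$. For small $\eps'$ we therefore have
\[
|r(i(g)+\eps'y,x)-g(x)|<2\eps\qquad\text{on }E_k\times D_k,\quad 1\le k\le m.
\]
Now (1) follows from (3.1).

Since $\sigma_1$ does not change $g$, it is also an automorphism of $Y$. So is
\[
\tau_\nu'(g,y,f_0):=\big(x\mapsto a_\nu(r(y,x),g(x)),\,y,\,f_0\big).
\]
We put $\tau_\nu:=\tau_\nu'\sigma_1$. By (3.1) and Lemma~A.2, we have $\tau_\nu(p)\to\sigma(p)$ and $(\tau_\nu')^{-1}\sigma(p)\to\sigma_1(p)$ in $Y_k$, uniformly for $p\in E_k'$. The set $\sigma_1(E_k')$ is relatively compact in $Y_k$, so applying $\sigma_1^{-1}$ completes the proof of (2). \qed

\begin{stm}{Theorem III.3}
The group $\OO(M,K\times\C)$ has a chart.
\end{stm}

\pf Put $e:=(\1,0)$ and $k_0:=\varphi(1)$. Let $O_0\subseteq O_1\subseteq\cdots$ be an exhaustion of $L\times\C$ by relatively compact open sets, where $O_0$ contains all points of $K\times\C$ at distance at most $\eta$ from $e$. For $k\ge1$ and $j\ge0$ we define open subsets of $X_\infty$ and $Y_\infty$ by
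\begin{align*}
V&:=\{p\in X_\infty\colon\|p-e\|_{D_{k_0}}<\eta\},&V_{k,j}&:=\{p\in V\colon\|p-e\|_{D_{\varphi(k)}}<(j+1)\eta\},\\
U&:=V\cap Y_\infty,&U_{k,j}&:=\{p\in U\colon p(\overline{D_{\varphi(k)}})\subseteq O_j\}.
\end{align*}
For fixed $k$, the sets on the right increase to $V$ and $U$, respectively. Moreover, $V_{1,j}=V$ and $U_{1,j}=U$. We choose $\eps_j>0$ with $\sum_j\eps_j$ so small that every $p\in X_\infty$ with $d_{k_0+1}(p,e)\le\sum_j\eps_j$ lies in $V$.

\textbf{Step 1: The induction.} We construct automorphisms $\theta_j$ of $X$ and $\alpha_j$ of $Y$, starting with $\theta_0=\id$ and $\alpha_0=\id$. For $1\le k\le m_j:=j+k_0+1$ they will satisfy:
\begin{enumerate}
\item[(a)] $\theta_j(V)\cup\alpha_j(U)\subseteq W\times A$.
\item[(b)] $\theta_j(p)(D_k)\subseteq K_\eta\times\C$ for all $p\in V_{k,j}$.
\end{enumerate}
We then have holomorphic maps
\[
\Phi_j:=\theta_j^{-1}\alpha_j\colon Y_k\to X_k\quad(0\le k\le\infty),\qquad\Psi_j:=\alpha_j^{-1}\theta_j\colon V_{k,j}\to Y_k\quad(1\le k\le m_j).
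\]
For $1\le k\le m_j$ we also require:
\begin{enumerate}
\item[(c)] $d_k(\Phi_{j+1},\Phi_j)\le\eps_j$ on $U_{k,j}$, and $d_k'(\Psi_{j+1},\Psi_j)\le\eps_j$ on $V_{k,j}$.
\end{enumerate}

Conditions (a) and (b) hold for $j=0$. Suppose that they hold for $j$. For $1\le k\le m_{j+1}$, the set $U_{k,j+1}$ is relatively compact in $Y_{\varphi(k)}$, and hence so is its image under $\alpha_j$. It follows that
\[
E_k:=\theta_j(V_{k,j+1})\cup\alpha_j(U_{k,j+1})\subseteq W\times A
\]
is $\varphi(k)$-bounded. It also follows that there is a compact set $P$, with $K_\eta\subseteq P\subseteq L$, such that $g(D_k)\subseteq P$ for all these $k$ and all $(g,f)\in\alpha_j(U_{k,j+1})$.

We apply Lemma~III.2 to these data. Then $E_k'$ contains $\alpha_j(U_{k,j+1})$, and for $k\le m_j$ it contains $\theta_j(V_{k,j})$ by (b). We put
\[
\theta_{j+1}:=\sigma\theta_j,\qquad\alpha_{j+1}:=\tau_\nu\alpha_j .
\]
Part (1) of the lemma gives (b) for $j+1$. For $k=1$ it shows that the elements of $\theta_{j+1}(V)$ and of $\sigma\alpha_j(U)$ map $D_1$ into $K_{\eta/2}\times\C$. Convergence in $Y_1$ implies uniform convergence on $D_0$, so part (2) gives (a) for large $\nu$. Finally,
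\[
\Phi_{j+1}=\theta_j^{-1}(\sigma^{-1}\tau_\nu)\alpha_j\qquad\text{and}\qquad\Psi_{j+1}=\alpha_j^{-1}(\tau_\nu^{-1}\sigma)\theta_j .
\]
The sets $E_k'$ and $\sigma(E_k')$ are relatively compact in $Y_k$. Hence part (2) also gives (c) for large $\nu$.

\textbf{Step 2: The limits.} Fix $k$ and $j_0$. By (c), the maps $\Phi_j$ converge in $X_k$, uniformly on $U_{k,j_0}$, and the maps $\Psi_j$ converge in $Y_k$, uniformly on $V_{k,j_0}$. The limits are compatible with restrictions. They define holomorphic maps
\[
\Phi\colon U\to X_\infty\qquad\text{and}\qquad\Psi\colon V\to Y_\infty.
\]
Since $e\in U_{k_0+1,j}$ for all $j$, the choice of the $\eps_j$ gives $\Phi(e)\in V$.

\textbf{Step 3: The limits are inverse to each other.} Let $p\in U$ with $\Phi(p)\in V$. Fix $k$ and choose $j_0$ with $\Phi(p)\in V_{k,j_0}$. For large $j$ we have $\Phi_j(p)\in V_{k,j_0}$, and $\Psi_j\Phi_j(p)=p$ in $Y_k$. Uniform convergence on $V_{k,j_0}$ gives $\Psi\Phi(p)=p$ on $D_k$, and hence on $M$.

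Now let $p\in V$ with $\Psi(p)\in U$. Fix $k$, choose $j_0$ with $\Psi(p)\in U_{k,j_0}$, and put $k':=\varphi(k)+1$. The conditions defining $U_{k,j_0}$ also define an open subset $\tilde U$ of $Y_{k'}$. Since $D_{k'}$ is Runge and $L\cong\C^n$, the set $U_{k,j_0}$ is dense in $\tilde U$. So the estimates (c), for large $j$, extend by continuity to $\tilde U$, and the maps $\Phi_j\colon\tilde U\to X_k$ converge uniformly. We have $\Psi_j(p)\to\Psi(p)$ in $\tilde U$ and $\Phi_j\Psi_j(p)=p$. Therefore $\Phi\Psi(p)=p$.

Thus $\Psi$ maps the open set $\Psi^{-1}(U)\subseteq X_\infty$ biholomorphically onto the open subset $\Phi^{-1}(V)\ni e$ of the Fr\'echet space $Y_\infty$. \qed

\subsection*{Removing the abelian factor}

Put $G:=\OO(M,K)$. By Theorem~III.3 and Proposition~I.2, the group $\hat G:=G\times A$ is a complex Lie group. We now show that, locally, $G$ itself splits off a factor $A$. The tool is the transgression of the Cartan $3$-form, familiar from loop groups ([PS86]). We use the objects $\Theta$, $t_z$ and $\Gamma$ of Lemma~A.3, and we define $H\in\kk$ by $t_{e^s}=\exp(sH)$.

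\begin{stm}{Lemma III.4}
On an identity neighborhood of $G$ there is a holomorphic map $\mu$ with values in $A$ such that $\mu(\1)=0$ and
\[
\mu(g\exp(fH))=\mu(g)+f
\]
for all $(g,f)$ near $(\1,0)$ in $G\times A$.
\end{stm}

\pf Let $\Xi:=\int_{\Sp^1}\Gamma^*\Theta$, where we normalize integration over the fiber so that it commutes with $d$. This is a closed holomorphic $2$-form on $K$. Since $\Gamma(ut_{z'},z)=\Gamma(u,z)$, it is invariant under right translation by the elements $t_{z'}$, and its contraction with the left invariant vector field $H_l$ is zero.

As $K$ is Stein and $H^2(K,\C)=0$, we have $\Xi=d\lambda$ for a holomorphic $1$-form $\lambda$. After averaging, $\lambda$ is invariant under right translation by the $t_z$, $z\in\Sp^1$. Cartan's formula then shows that $\lambda(H_l)$ is constant. If this constant were zero, the pullback of $\lambda$ to $\SU(2)$ would descend to $\Sp^2=\SU(2)/\Sp^1$. By Stokes' Theorem the integral in Lemma~A.3 would vanish, which it does not. Rescaling $\Theta$, we may thus assume that $\lambda(H_l)=1$.

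Each holomorphic form $\beta$ on $K$ defines an $A$-valued holomorphic form $\hat\beta$ on $\hat G$. Its value in $x\in M$ is the pullback of $\beta$ under $(g,f)\mapsto g(x)$. This construction commutes with $d$. By the Poincar\'e Lemma in a convex chart, $\hat\Theta=d\Upsilon$ near $\1$, for a holomorphic $A$-valued $2$-form $\Upsilon$.

The map $\hat\Gamma((g,f),z):=(gt_zg^{-1}t_z^{-1},0)$ sends $\{\1\}\times\Sp^1$ to $\1$. Hence
\[
\Lambda:=\hat\lambda-\int_{\Sp^1}\hat\Gamma^*\Upsilon
\]
is a holomorphic $1$-form near $\1\in\hat G$, and $d\Lambda=\hat\Xi-\hat\Xi=0$. So $\Lambda=d\mu$ near $\1$, with $\mu(\1)=0$. Along the path $s\mapsto(g\exp(sfH),0)$, each map $\hat\Gamma(\cdot,z)$ is constant, and $\hat\lambda$ has the value $f$ on the velocity vector. Therefore the restriction of $\mu$ to $G$ has the required property. \qed

\begin{stm}{Theorem III.5}
If $M$ is admissible, then $\OO(M,K)$ has a chart, and hence a natural Lie group structure, for every finite-dimensional complex Lie group $K$.
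\end{stm}

\pf By Proposition~I.2 and Lemma~I.3, it suffices to find a chart for $G$ when $K\ne\{\1\}$ is $1$-connected and semisimple. Let $J=(J_1,J_2)\colon A\to A\times A$ be an isomorphism. By Lemma~III.4, the holomorphic maps
\begin{align*}
g&\mapsto\big(g\exp((J_1\mu(g)-\mu(g))H),\ J_2\mu(g)\big),\\
(g,f)&\mapsto g\exp\big((J^{-1}(\mu(g),f)-\mu(g))H\big)
\end{align*}
are inverse to each other near the identity elements of $G$ and $\hat G$. Since $\hat G$ has a chart around $\1$, so does $G$. \qed

\section*{IV. Parabolic and hyperconvex manifolds}

We now show that the manifolds in Theorem~1, and those satisfying condition (2) of Theorem~2 or~3, are admissible.

Let $M$ be parabolic or hyperconvex, and put $R:=\infty$ or $R:=0$, respectively. Using (F3), we transport the monomials and the Taylor coefficients from $\C^d$ or $\Delta^d$ to $M$. We obtain a basis $(e_j)$ of $A$ with coefficient functionals $c_j$. Let $n_j-1$ be the degree of the $j$-th monomial. Then $\sum_je^{-\eps n_j}<\infty$ for all $\eps>0$, and the topology of $A$ is defined by the norms
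\[
|f|_s:=\sup_j|c_j(f)|e^{sn_j},\qquad s<R.
\]
In particular, for each relatively compact $\Omega\subseteq M$ there is an $s<R$ with
\[
\sup_j\|e_j\|_\Omega\,e^{-sn_j}<\infty.\tag{4.1}
\]
The decomposition $f(z_1,z')=f_0(z_1^2,z')+z_1f_1(z_1^2,z')$ shows that $A\cong A\times A$.

We shall take $\psi_j:=n_j\psi$ for a continuous psh function $\psi<R$. Then (A1) holds automatically. The series in (A2) converges as soon as (4.1) holds with some $s<\inf_O\psi$.

\begin{stm}{Theorem IV.1}
A parabolic Stein manifold with finitely generated homology is admissible.
\end{stm}

\pf Choose a stable compression $h$ (Lemma~II.2) and a locally finite cover of $M$ by relatively compact open sets $O$. Every compact subset of $SM$ lies in the suspension of a compact set. So for each $O$ there are sets $C$ and $\Omega$, with $\Omega$ relatively compact, which satisfy all requirements of (A2) except the convergence. Let $s(O)$ be an exponent for $\Omega$ in (4.1). A rapidly growing psh exhaustion function $\psi$ satisfies $\inf_O\psi>s(O)$ for all $O$. \qed

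\subsection*{The hyperconvex case}

Here $\psi$ has to be negative, so it cannot be adapted to an arbitrary compression. This is the source of the uniformity in Theorem~3.

Let $M$ be hyperconvex, and let $B$, $\omega$ and $M_t$ be as in the introduction. The function $\omega\colon M\to[-1,0[$ is continuous, psh and proper. (See [Kl91, \S4.5]. On a Stein manifold, smoothing by convolution is replaced by [FN80, Th.~5.5].) The extremal functions of two balls are bounded by positive multiples of each other, so condition (2) of Theorem~3 does not depend on $B$.

Each $M_t$ is connected. Indeed, on a component disjoint from $B$ we could replace $\omega$ by $-e^{-t}$, which would give a larger psh competitor. We fix a fine triangulation of $M$ and finite connected subcomplexes $Q_t$ with
\[
\overline{M_t}\subseteq Q_t\subseteq M_{t+1}.
\]
In condition (2) of Theorem~3 we may replace the sets $M_t$ by the $Q_t$.

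\begin{stm}{Lemma IV.2}
Let $u_n$ be psh functions on $M$, possibly identically $-\infty$, and let $\kappa>0$. Suppose that $\limsup_n\sup_Du_n\le0$ for each compact $D\subseteq M$, and that $\limsup_n\sup_{M_1}u_n\le-\kappa$. Then
\[
\limsup_n\,\sup_{M_t}u_n\le-\kappa e^{-t}\qquad\text{for all }t\in\N.
\]
\end{stm}

\pf The upper semicontinuous regularization $u$ of $\limsup_nu_n$ is psh or $-\infty$. It satisfies $u\le0$ and $u|_B\le-\kappa$, so that $u\le\kappa\omega$. Now apply Hartogs' Lemma on the compact set $\overline{M_t}$. \qed

The first half of the next proof is a form of Quinn's eventual Hurewicz theorem ([Qu79]).

\begin{stm}{Lemma IV.3}
If $M$ satisfies condition {\rm(2)} of Theorem~3, then there are a stable compression $h$ and a number $b\in\N$ with $h_s(SQ_t)\subseteq SQ_{t+b}$ for all $s\in I$ and $t\in\N$.
\end{stm}

\pf The complexes $X:=SM$ and $X_t:=SQ_t$ are simply connected, and for some $a$ all maps $H_*(X,X_t)\to H_*(X,X_{t+a})$ vanish. We claim that for each $k\geq 1$ there is an $a_k$ such that every inclusion $X_t\to X_{t+a_k}$ factors through a simply connected complex $Y$ for which $Y\to X$ is $k$-connected.

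For $k=1$ we take $Y=X_t$. If the claim holds for $k$, consider
\[
X_t\to Y\to X_{t+a_k}\to X_{t+a_k+a}\to Y'\to X_{t+2a_k+a}.
\]
The map $H_{k+1}(X,Y)\to H_{k+1}(X,Y')$ is zero. By the Hurewicz Theorem, so is $\pi_{k+1}(X,Y)\to\pi_{k+1}(X,Y')$. Every element of $\pi_{k+1}(X,Y)$ is thus represented by a map $\Sp^k\to Y$ together with a null-homotopy in $Y'$. Attaching the corresponding cells to $Y$ proves the claim for $k+1$.

For $a':=a_{2d+2}$, it follows that $\pi_k(X,X_t)\to\pi_k(X,X_{t+a'})$ is zero for all $k\le2d+2$.

Condition (2) implies that $H_*(M)$ is finitely generated. So Lemma~II.2 provides a stable compression $h\colon X\times I\to X$ into some $Q_{t_*}$. We deform it, keeping it fixed for $s=0,1$ and on the poles, by induction on the dimension of the simplices $\tau$ of $M$. The aim is that
\[
h(S\tau\times I)\subseteq X_{t+t_*+(\dim\tau+1)a'}\qquad\text{for }\tau\subseteq Q_t.
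\]
Let $t$ be minimal with $\tau\subseteq Q_t$. By induction, $h$ maps the boundary of the cell $S\tau\times I$ into $X_{t'}$, where $t':=t+t_*+a'\dim\tau$. The cell defines an element of $\pi_{\dim\tau+2}(X,X_{t'})$, so it can be deformed into $X_{t'+a'}$ relative to its boundary. We do this for all simplices of a given dimension and extend the deformation to $X\times I$. This proves the lemma with $b=t_*+(2d+1)a'$. \qed

\begin{stm}{Theorem IV.4}
A hyperconvex Stein manifold which satisfies condition {\rm(2)} of Theorem~3 is admissible.
\end{stm}

\pf By (4.1), Lemma~IV.2 applies to $u_j:=n_j^{-1}\log|e_j|$, with some $\kappa>0$. Hence (4.1) holds for $\Omega=M_t$ with $s=-\kappa e^{-t-1}$. Let $h$ and $b$ be as in Lemma~IV.3, with $D_*\subseteq Q_b$, and put $\psi:=\kappa e^{-b-5}\omega$.

For $x\in M$, let $t\in\N$ be minimal with $x\in M_t$. Then $O:=M_t\cap\{\omega>-e^{2-t}\}$ is a neighborhood of $x$. We take $C:=Q_{t+b}$ and $\Omega:=M_{t+b+1}$. Now (A2) holds, because
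\[
\inf_O\psi\ge-\kappa e^{-t-b-3}>-\kappa e^{-t-b-2}.
\]
\qed

\begin{stm}{Lemma IV.5}
The product of two admissible manifolds $M'$ and $M''$ is admissible.
\end{stm}

\pf We have $\OO(M'\times M'')\cong\OO(M',\OO(M''))$, so this space is isomorphic to its square. We use the functions $e_j'\otimes e_l''$, the functionals $c_j'\otimes c_l''$ and the weights $\psi_j'(x')+\psi_l''(x'')$. A stable compression is obtained by applying first $h'$, with $x''$ as a parameter, and then $h''$, with $x'$ as a parameter. Condition (A1) follows by applying it in each variable. Condition (A2) holds for $O'\times O''$, $C'\times C''$ and $\Omega'\times\Omega''$. These two conditions make the iterated expansion of a function absolutely convergent, so its terms may be enumerated in any order. \qed

\hd{Proof of Theorem 1}
A smooth affine variety has the homotopy type of a finite complex. It is parabolic, because psh functions which are bounded above extend to a smooth projective compactification. So Theorem~IV.1 applies.

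A strictly pseudoconvex domain has the form $M=\{\rho<0\}$, where $\rho$ is psh and $C^2$ near $\overline M$ and $d\rho\ne0$ on $\partial M$. It is therefore hyperconvex. The definition of $\omega$ and Hopf's Lemma give $c_1\rho\le\omega\le c_2\rho$ with constants $c_1,c_2>0$. Since $H_*(M,\{\rho<-\eps\})=0$ for all small $\eps>0$, condition (2) of Theorem~3 holds. So Theorem~IV.4 applies.

The theorem now follows from Lemma~IV.5, Theorem~III.5 and Proposition~I.2. \qed

\section*{V. Obstructions to Lie group structures}

Theorems~III.5, IV.1 and IV.4 prove the implications (2)$\Rightarrow$(1) in Theorems~2 and~3. We turn to their converses. The first obstruction is topological, and it completes the proof of Theorem~2.

\begin{stm}{Proposition V.1}
Let $M$ be any Stein manifold. If $\OO(M,\SL_N(\C))$ has a natural Lie group structure for all $N$, then $H_*(M)$ is finitely generated.
\end{stm}

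\pf The group $G:=\OO(M,\SL_N(\C))$ is separable and metrizable, and hence so is $C(\Sp^k,G)$. Since $G$ is a Lie group, homotopy classes are open in $C(\Sp^k,G)$. Therefore $\pi_k(G)$ is countable. By (F1) it is isomorphic to $[\Sp^k\wedge M_+,\SU(N)]$.

Lemma~A.4, applied to the constant sequence $M_+$ and to sequences of countable groups, shows that $H^*(M)$ is countable. By [Ha02, Prop.~3F.12], this implies that $H_*(M)$ is finitely generated. \qed

\subsection*{The analytic obstruction}

Let $M$ be hyperconvex, with $M_t$ and $Q_t$ as in Section~IV. For a subset $Q\subseteq M$ and $k\ge1$ we write $\Pi_k(Q):=\pi_k(C(Q,K),\1)$.

A chart provides a holomorphic contraction of an identity neighborhood of $\OO(M,K)$. We show that this contraction extends to certain maps which are only defined on a set $M_t$, with a loss in $t$ that is bounded. The mechanism is the one behind the cross theorems of Siciak and Zakharyuta for separately holomorphic functions.

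\begin{stm}{Proposition V.2}
Suppose that $G:=\OO(M,K)$ carries a regular complex Lie group structure compatible with evaluations. Then there is an $a\in\N$ such that, for all $k,t\geq 1$, every element of $\Pi_k(Q_{t+a})$ which vanishes in $\Pi_k(Q_a)$ also vanishes in $\Pi_k(Q_t)$.
\end{stm}

\pf \textbf{Step 1: The contraction.} Put $\g:=\OO(M,\kk)$. Compatibility with evaluations implies that $\evol_G$ is given pointwise by $\evol_K$. Let $\chi$ be a chart of the manifold $G$ with $\chi(\1)=0$. For $\xi$ near $0$ in $C^\infty(I,\g)$, let $R(\xi)\in C^\infty(I,\g)$ be the logarithmic derivative of the path
\[
s\mapsto\chi^{-1}\big(s\,\chi(\evol_G(\xi))\big).
\]
The map $R$ is holomorphic and satisfies
\[
\evol_G(R(\xi))=\evol_G(\xi),\qquad\text{and}\qquad R(\xi)=0\ \text{ if }\evol_G(\xi)=\1.\tag{5.1}
\]
By continuity, there is a norm $\|\xi\|=c\max_{i\le m}\|\partial_s^i\xi\|_{I\times Q_{t_1}}$ such that $R$ is defined on its open unit ball and satisfies $\|R(\xi)\|_{I\times Q_1}\le1$ there. Let $\mathcal E$ be the closure of $C^\infty(I,\g)$ in $C^m(I,C(Q_{t_1},\kk))$, with this norm. By the Cauchy estimates, $\xi\mapsto R(\xi)|_{I\times Q_1}$ extends to a holomorphic map $\overline R$ on the open unit ball of $\mathcal E$, again bounded by $1$.

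We put $a:=t_1+4$ and $T:=t+a$.

\textbf{Step 2: A holomorphic representative.} An element as in the statement is represented by a continuous map $I^k\times Q_T\to K$ which equals $\1$ on $\partial I^k\times Q_T$ and on $I^k\times Q_a$. We pull it back to $\C^k\times M_T$ by the nearest point retraction $\C^k\to I^k$. By (F1) it is homotopic, relative to $\{\prod_is_i(1-s_i)=0\}\times M_T$, to a holomorphic map
\[
\gamma\colon\C^k\times M_T\to K
\]
which is as close to $\1$ as we wish on $(2\overline\Delta)^k\times\{\omega\le-e^{-t_1-1}\}$.

Put $\xi:=\gamma^{-1}\partial\gamma/\partial s_1$. We regard $s_1\in I$ as the time variable and $s':=(s_2,\ldots,s_k)\in I^{k-1}$ as a parameter, which we omit from the notation. All estimates below are uniform in $s'$. By the Cauchy estimates we may assume that $\|\xi\|<1/4$.

On the Runge domain $(2\Delta)^k\times M_{t_1+1}$ we have $\gamma=\exp(s_1(1-s_1)\lambda)$, with $\lambda$ holomorphic. Approximate $\lambda$ by holomorphic maps on $\C^k\times M$. This exhibits $\xi$ as a $\|\cdot\|$-limit of elements of $C^\infty(I,\g)$ on which $\evol_G$ has the value $\1$. By (5.1),
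\[
\xi\in\mathcal E\qquad\text{and}\qquad\overline R(\xi)=0.\tag{5.2}
\]

\textbf{Step 3: A disc which joins $\xi$ to global maps.} The Hartogs domain
\[
\hat M:=\{(z,x)\in\C\times M\colon\log^+|z|+\omega(x)<0\}
\]
is Stein and contains $\overline\Delta\times M$. Its slice over $z_0:=\exp(e^{-T})$ is $M_T$. By Cartan's Theorem~B, $\xi$ extends from this slice to a holomorphic map on $\C^k\times\hat M$. Since $\xi$ is divisible by $\prod_{i\ge2}s_i(1-s_i)$, we can choose the extension with the same property. It has an expansion $\sum_n\xi_nz^n$, with $\xi_n\in\OO(\C^k\times M,\kk)$, which converges normally on compact subsets.

Put $\kappa:=e^{-t_1-2}$. Then $z_0<e^\kappa$, and $\hat M$ contains $\{|z|\le e^\kappa\}\times Q_{t_1}$. For large $n_0$, the series
\[
\xi^z:=\sum_{n\le n_0}\xi_nz_0^n+\sum_{n>n_0}\xi_nz^n
\]
therefore converges in $\mathcal E$ for $|z|\le e^\kappa$ and satisfies $\|\xi^z\|<1/2$ there. We have $\xi^{z_0}=\xi$, and $\xi^z=0$ for $s'\in\partial I^{k-1}$. On the disc $|z|<1$, the map $z\mapsto\xi^z$ is a holomorphic curve in $C^\infty(I,\g)$.

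\textbf{Step 4: Extension of $R$ along this disc.} For $|z|<1$ we expand $R(\xi^z)=\sum_nR_nz^n$. For $n\geq 1$ we consider the psh functions
\[
u_n(x):=\frac1n\log\max_{s\in I^k}|R_n(s,x)|.
\]
The Cauchy estimates on circles of radius less than $1$ give $\limsup_n\sup_Du_n\le0$ for each compact $D\subseteq M$. The Cauchy estimates for $\overline R(\xi^z)$, $|z|<e^\kappa$, give $u_n\le-\kappa$ on $Q_1$. By Lemma~IV.2,
\[
\limsup_n\,\sup_{M_{t+1}}u_n\le-\kappa e^{-t-1}=-e^{1-T}<-\log z_0.
\]
Hence $R^z:=\sum_nR_nz^n$ converges uniformly on $I^k\times M_{t+1}$, for $z$ in a neighborhood of the disc $|z|\le z_0$.

Fix $x\in M_{t+1}$. By (5.1) and the identity theorem in $z$, we have $\evol_K(R^z(\cdot,x))=\evol_K(\xi^z(\cdot,x))$ for $|z|\le z_0$. By (5.2), $R^{z_0}$ vanishes on $Q_1$, and hence on the connected set $M_{t+1}$.

\textbf{Step 5: The null-homotopy.} The maps
\[
\gamma^z:=\Evol_K(\xi^z)\cdot\Evol_K(R^z)^{-1}\colon I^k\times M_{t+1}\to K,\qquad z\in[0,z_0],
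\]
depend continuously on $z$, and they equal $\1$ on $\partial I^k\times M_{t+1}$. We have $\gamma^{z_0}=\gamma$. The map $\gamma^0$ is contracted, relative to $\partial I^k$, by $\Evol_K(u\xi^0)\Evol_K(R(u\xi^0))^{-1}$, $u\in I$. Since $Q_t\subseteq M_{t+1}$, the proof is complete. \qed

\hd{Proof of Theorem 3, (1)$\Rightarrow$(2)}
By Proposition~V.1 and Lemma~II.2, there is a stable compression $h$ of $M$ into some $D_*$. Since $\Sp^1\wedge M_+$ is obtained from $SM$ by identifying the poles, $h$ induces homotopies of $\Sp^k\wedge M_+$ for all $k\ge1$.

Call an inverse sequence $(\Gamma_t)$ of abelian groups \emph{negligible} if, for some $b$, all maps $\Gamma_{t+b}\to\Gamma_t$ are zero. It suffices to check this for large $t$. Negligible sequences are closed under subobjects, quotients and extensions.

Let $K=\SL_N(\C)$, and let $a$ be as in Proposition~V.2. Take $t$ so large that $D_*\subseteq Q_t$ and $h_s(SQ_a)\subseteq SQ_t$ for all $s$. Every class $\gamma\in\Pi_k(M)=[\Sp^k\wedge M_+,K]$ equals $\gamma\circ h_1$, so $\Pi_k(M)\to\Pi_k(Q_t)$ is injective. The exact sequence of the pair $(M,Q_t)$ thus gives
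\[
[\Sp^k\wedge(M/Q_t),K]\cong\operatorname{coker}\big(\Pi_{k+1}(M)\to\Pi_{k+1}(Q_t)\big).\tag{5.3}
\]
For $\gamma\in\Pi_{k+1}(Q_{t+a})$, the class $\gamma\circ h_1\in\Pi_{k+1}(M)$ agrees with $\gamma$ on $Q_a$. By Proposition~V.2 it agrees with $\gamma$ on $Q_t$. Therefore the groups (5.3) form a negligible sequence. By Lemma~A.4, the sequences $(H^j(M,Q_t))_t$ are negligible.

The pairs $(M,Q_t)$ have finitely generated homology. So there are natural exact sequences ([Sp66, Ch.~5, \S5])
\[
0\to\operatorname{Ext}(H^{j+1}(M,Q_t),\Z)\to H_j(M,Q_t)\to\operatorname{Hom}(H^j(M,Q_t),\Z)\to0.
\]
Hence a composite of two inclusions of such pairs, each of which is zero in cohomology, is zero in homology. Only finitely many degrees occur, and (2) follows. \qed

\subsection*{A contractible domain without Lie group structures}

\hd{Proof of Theorem 4}
\textbf{The domain.} Let $b$ be the Blaschke product on $\Delta$ with simple zeros $w_n:=1-2^{-n}$, $n\in\N$. The functions
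\[
q_n(w):=\frac{b(w)}{b'(w_n)(w-w_n)}
\]
are bounded and holomorphic, with $q_n(w_m)=\delta_{nm}$. Near $w_n$ we have $\re q_n>0$, and away from $w_n$ the quotient $q_n/b$ is bounded. So there is a constant $C_n\ge\|q_n\|_\Delta$ with $\re q_n\ge-C_n|b|$ on $\Delta$.

For numbers $0<\eps_n\le2^{-n-1}/C_n$, to be specified below, the function $q:=\sum_n\eps_nq_n$ satisfies $\re q\ge-|b|/2$ and $q(w_n)=\eps_n$. We put
\[
M:=\{(w,v)\in\Delta^2\colon\re(v\,b(w)-q(w))<0\}.
\]
The psh function $\rho:=\max\{|w|-1,\ |v|-1,\ \re(vb-q)\}$ shows that $M$ is Stein and hyperconvex. Moreover, $M$ contains the set
\[
M^0:=\{(w,v)\in\Delta^2\colon\re(v\,b(w))<-|b(w)|/2\},
\]
which does not depend on the $\eps_n$.

The fibers of $M^0$ over $\Delta\setminus\{w_n\colon n\in\N\}$ are convex and non-empty, so $M^0$ is connected. The fibers of $M$ over $\Delta$ are convex as well. They are non-empty, because $M\supseteq M^0$ and the fiber over $w_n$ is $\Delta$. A partition of unity therefore gives a continuous section of $M\to\Delta$, and $M$ deformation retracts onto its image. Thus $M$ is contractible.

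\textbf{The extremal function.} Fix a closed ball $B\subseteq M^0$. Fix also loops $\ell_n$ in $M^0$ which project onto small circles around $w_n$; one may take $v=-\frac34\overline{b(w)}/|b(w)|$.

On $M^0$, the function $\omega$ is bounded above by the regularized extremal function of $B$ in $M^0$, which is negative by the maximum principle. Hence there are numbers $\beta_n\in\,]0,1]$, independent of the sequence $(\eps_n)$, with
\[
\omega\le-\beta_n\quad\text{on }\ell_n.
\]
Since $\re q\ge-|b|/2$, we have $\rho\le-\kappa$ on $B$, where $\kappa>0$ is again independent of $(\eps_n)$. Thus $\omega\ge\rho/\kappa$, and in particular
\[
\omega\ge-\eps_n/\kappa\quad\text{on }\{w=w_n\}.
\]
We now choose the $\eps_n$ such that $\eps_n/\beta_n\to0$.

\textbf{The contradiction.} Suppose that $\kk$ is not solvable and that $\OO(M,K)$ has a regular complex Lie group structure compatible with evaluations. Let $a$ be as in Proposition~V.2. For given $n$, let $t\in\N$ be minimal with $e^{-t}<\beta_n$. Then $\ell_n$ lies in $Q_t$, and $\omega<-\beta_ne^{-a-2}$ on $Q_{t+a}$.

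For large $n$, the function $w-w_n$ therefore has no zero on $Q_{t+a}$, and $|w|<w_n$ on $Q_a$. So
\[
u:=\frac{w-w_n}{|w-w_n|}\colon Q_{t+a}\to\Sp^1
\]
is null-homotopic on $Q_a$ and has degree $\pm1$ on $\ell_n$.

Let $\Gamma_0\colon\Sp^2\times\Sp^1\to K$ be the map from Lemma~A.3. Then $(p,x)\mapsto\Gamma_0(p,u(x))$ defines an element of $\Pi_2(Q_{t+a})$. It vanishes on $Q_a$, because $\Gamma_0(\cdot,1)=\1$. It does not vanish on $Q_t$, because the pullback of $\Theta$ to $\Sp^2\times\ell_n$ has a non-zero integral. This contradicts Proposition~V.2. \qed

\section*{Appendix. Technical tools}

In the first two lemmas, $K$ is a $1$-connected semisimple group of dimension $n\ge3$. The existence of Fatou--Bieberbach domains in $K$ is due to T\'oth and Varolin ([TV00], [Va00]). We include a direct proof, since we also need the approximating maps $\beta_\nu$.

\begin{stm}{Lemma A.1}
There are an open identity neighborhood $L\subseteq K$ and a biholomorphic map $\beta\colon L\to\C^n$, with $\beta(\1)=0$, which is the locally uniform limit of holomorphic maps $\beta_\nu\colon K\to\C^n$.
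\end{stm}

\pf Let $N\ne0$ be a nilpotent element of $\kk$. As a left invariant vector field, it is a locally nilpotent derivation of the algebra $\C[K]$ of regular functions. Choose $s\in\C[K]$ with $Ns\ne0=N^2s$. By induction on the order of nilpotency, each $f\in\C[K]$ becomes a polynomial in $s$ over $\ker N$ after multiplication by a power of $Ns$. So the differentials of the elements of $\ker N^2$ span the cotangent space wherever $Ns\ne0$. By left invariance, they span it in $\1$.

Let $N_1,\ldots,N_n$ be a basis of $\kk$ consisting of nilpotent elements. Choose $f_i\in\ker N_i^2$ with $f_i(\1)=0$ and $N_jf_i(\1)=\delta_{ij}$. The field $f_iN_i$ is complete, because it is affine on each orbit of $N_i$. Composing the flows of these fields at time $-\log2$, we obtain a biholomorphic map $\vartheta\colon K\to K$ with $\vartheta(\1)=\1$ and $T_\1\vartheta=\frac12\id$. Let $L$ be the basin of attraction of $\1$.

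Choose a holomorphic map $\beta_0\colon K\to\C^n$ which is a chart near $\1$, with $\beta_0(\1)=0$, and put $\beta_\nu:=2^\nu\beta_0\circ\vartheta^\nu$ (cf.\ [RR88]). In this chart we have $|\vartheta(z)|\le0.6|z|$ and $2\vartheta(z)-z=O(|z|^2)$ for small $z$. Hence $\beta_{\nu+1}-\beta_\nu=O(0.72^\nu)$ on compact subsets of $L$. The limit $\beta$ is biholomorphic near $\1$ and satisfies $\beta\circ\vartheta=\beta/2$. It therefore maps $L$ biholomorphically onto $\C^n$. \qed

The next lemma is an instance of the Anders\'en--Lempert Theorem with a holomorphic parameter (cf.\ [AL92], [FR93], [Fo17, Ch.~4]).

\begin{stm}{Lemma A.2}
Let $P\subseteq L$ be compact. Then there are a compact neighborhood $P^\sharp$ of $\{(v,v)\colon v\in P\}$ in $L\times L$, on which $u^{-1}v\in L$, and holomorphic maps $a_\nu\colon K\times L\to L$ with the following properties. Each map $a_\nu(u,\cdot)\colon L\to L$ is biholomorphic, and
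\[
a_\nu(u,v)\to u^{-1}v,\qquad a_\nu(u,\cdot)^{-1}(u^{-1}v)\to v,
\]
uniformly for $(u,v)\in P^\sharp$.
\end{stm}

\pf We identify $L$ with $\C^n$ by $\beta$. Sums then refer to $\C^n$, and products to the group $K$. For $u\in L$, the germ $F_u(\zeta):=u^{-1}\cdot(u+\zeta)$ fixes $0$. Its derivative $J(u):=F_u'(0)$ is invertible and holomorphic in $u\in L$. We put
\[
H_{u,s}(\zeta):=s^{-1}J(u)^{-1}F_u(s\zeta)\quad(0<s\le1),\qquad H_{u,0}:=\id.
\]
Let $B_1\Subset B_2$ be open balls containing $P$. Uniformly for $u\in B_2$ and $s\in I$, we have $H_{u,s}(\zeta)=\zeta+O(|\zeta|^2)$. For small $\rho>0$, this isotopy is therefore generated by a time-dependent holomorphic vector field on $B_2\times\{|\zeta|<4\rho\}$ which is tangent to the second factor. Trajectories starting in $|\zeta|\le2\rho$ stay in $|\zeta|\le3\rho$.

We approximate this field by one which is piecewise constant in time and polynomial in $(u,\zeta)$. By (F4), each piece is a finite sum of complete fields $p(u)Z(\zeta)$. Its flow is thus approximated by compositions of their flows. We obtain automorphisms $(u,\zeta)\mapsto(u,H_u^\nu(\zeta))$ of $\C^{2n}$ with $H_u^\nu(\zeta)\to H_{u,1}(\zeta)$ uniformly on $\overline{B_1}\times\{|\zeta|\le2\rho\}$.

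The maps $a_\nu'(u,v):=J(u)H_u^\nu(v-u)$ converge to $u^{-1}v$, uniformly for $u\in\overline{B_1}$ and $|v-u|\le2\rho$. So do the maps $a_\nu(u,v):=a_\nu'(\beta_{m(\nu)}(u),v)$ if $m(\nu)$ is large enough, and these are defined for all $u\in K$. By Rouch\'e's Theorem, the inverses converge as stated on $P^\sharp:=\{(u,v)\colon u\in\overline{B_1},\ |v-u|\le\rho\}$. \qed

Now let $K$ be any complex Lie group for which $\kk$ is not solvable. Choose a non-trivial holomorphic homomorphism $\iota\colon\SL_2(\C)\to K$, and put
\[
t_z:=\iota(\operatorname{diag}(z,z^{-1})),\qquad\Gamma\colon K\times\Sp^1\to K,\quad\Gamma(u,z):=ut_zu^{-1}t_z^{-1}.
\]
Let $\Theta$ be the biinvariant closed holomorphic $3$-form on $K$ given in $\1$ by $\langle x,[y,z]\rangle$, where $\langle\cdot,\cdot\rangle$ is the Killing form.

\begin{stm}{Lemma A.3}
The map $\Gamma\circ(\iota\times\id)$ induces a map $\Gamma_0\colon\Sp^2\times\Sp^1\to K$, where $\Sp^2=\SU(2)/\Sp^1$, and $\int_{\Sp^2\times\Sp^1}\Gamma_0^*\Theta\ne0$.
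\end{stm}

\pf The Weyl map $\SU(2)/\Sp^1\times\Sp^1\to\SU(2)$, $(u\Sp^1,z)\mapsto uzu^{-1}$, has degree $\pm2$. Multiplication by $z^{-1}$ does not change its homotopy class, since $\SU(2)$ is simply connected. The Killing form of $\kk$ restricts to a non-zero invariant form on $\mathfrak{sl}_2(\C)$. Hence $\iota^*\Theta$ is a non-zero multiple of the volume form of $\SU(2)$. \qed

\begin{stm}{Lemma A.4}
Let $X_1\to X_2\to\cdots$ be pointed CW complexes of bounded dimension. Let $\mathcal C$ be a class of inverse sequences of abelian groups which is closed under subobjects, quotients and extensions. If $([\Sp^k\wedge X_t,\SU(N)])_t\in\mathcal C$ for all $k\ge1$ and $N\ge2$, then $(\tilde H^j(X_t))_t\in\mathcal C$ for all $j$.
\end{stm}

\pf The fibration $\SU(N)\to\SU(N+1)\to\Sp^{2N+1}$ shows that $([\Sp^k\wedge X_t,\Sp^{2N+1}])_t\in\mathcal C$ for $k\ge2$. Take $k=2N+1-j$ with $N$ large. By Freudenthal's Theorem these are the stable cohomotopy groups $\pi_s^j(X_t)$.

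We now argue by descending induction on $j$. Suppose that $(\tilde H^i(X_t))_t\in\mathcal C$ for all $i>j$. By the Bockstein sequences, the same holds for cohomology with finite coefficients in these degrees. The Atiyah--Hirzebruch spectral sequence gives a natural finite filtration of the cokernel of $\pi_s^j(X_t)\to\tilde H^j(X_t)$. Its factors are subquotients of the groups $\tilde H^{j+r}(X_t;\pi_{r-1}^s)$, $r\ge2$, and the stable stems $\pi_{r-1}^s$ are finite. Hence the cokernels belong to $\mathcal C$, and so does $(\tilde H^j(X_t))_t$. \qed

\section*{References}
\begingroup\small
\begin{description}\itemsep0pt
\item[{[Al21]}] Alzaareer, H., \emph{Lie groups of $C^k$-maps on non-compact manifolds and the fundamental theorem for Lie group-valued mappings}, J. Group Theory \textbf{24} (2021).
\item[{[AL92]}] Anders\'en, E., and L. Lempert, \emph{On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. \textbf{110} (1992), 371--388.
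\item[{[Ay88]}] Aytuna, A., \emph{On Stein manifolds $M$ for which $\OO(M)$ is isomorphic to $\OO(\Delta^n)$ as Fr\'echet spaces}, Manuscripta Math. \textbf{62} (1988), 297--315.
\item[{[AKT89]}] Aytuna, A., J. Krone, and T. Terzio\u{g}lu, \emph{Complemented infinite type power series subspaces of nuclear Fr\'echet spaces}, Math. Ann. \textbf{283} (1989), 193--202.
\item[{[AS14]}] Aytuna, A., and A. Sadullaev, \emph{Parabolic Stein manifolds}, Math. Scand. \textbf{114} (2014); arXiv:1112.1626.
\item[{[BS71]}] Bochnak, J., and J. Siciak, \emph{Analytic functions in topological vector spaces}, Studia Math. \textbf{39} (1971), 77--112.
\item[{[FN80]}] Forn\ae ss, J. E., and R. Narasimhan, \emph{The Levi problem on complex spaces with singularities}, Math. Ann. \textbf{248} (1980), 47--72.
\item[{[Fo17]}] Forstneri\v c, F., ``Stein Manifolds and Holomorphic Mappings,'' 2nd ed., Springer, 2017.
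\item[{[FR93]}] Forstneri\v c, F., and J.-P. Rosay, \emph{Approximation of biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math. \textbf{112} (1993), 323--349.
\item[{[GN26]}] Gl\"ockner, H., and K.-H. Neeb, ``Infinite-Dimensional Lie Groups,'' arXiv:2602.12362.
\item[{[GS22]}] Gl\"ockner, H., and A. Schmeding, \emph{Manifolds of mappings on cartesian products}, Ann. Global Anal. Geom. \textbf{61} (2022); arXiv:2109.01804.
\item[{[Gr58]}] Grauert, H., \emph{Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen}, Math. Ann. \textbf{135} (1958), 263--273.
\item[{[Ha02]}] Hatcher, A., ``Algebraic Topology,'' Cambridge University Press, 2002.
\item[{[H\"o90]}] H\"ormander, L., ``An Introduction to Complex Analysis in Several Variables,'' 3rd ed., North-Holland, 1990.
\item[{[Kl91]}] Klimek, M., ``Pluripotential Theory,'' Oxford University Press, 1991.
\item[{[La15]}] L\'arusson, F., \emph{Absolute neighbourhood retracts and spaces of holomorphic maps from Stein manifolds to Oka manifolds}, Proc. Amer. Math. Soc. \textbf{143} (2015); arXiv:1306.4390.
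\item[{[LW14]}] Laubinger, M., and F. Wagemann, \emph{Holomorphic current groups -- Structure and orbits}, arXiv:1408.3990.
\item[{[NW08]}] Neeb, K.-H., and F. Wagemann, \emph{Lie group structures on groups of smooth and holomorphic maps on non-compact manifolds}, Geom. Dedicata \textbf{134} (2008), 17--60. Numbering as in arXiv:math/0703460.
\item[{[PS86]}] Pressley, A., and G. Segal, ``Loop Groups,'' Oxford University Press, 1986.
\item[{[Qu79]}] Quinn, F., \emph{Ends of maps, I}, Ann. of Math. \textbf{110} (1979), 275--331.
\item[{[Rae77]}] Raeburn, I., \emph{The relationship between a commutative Banach algebra and its maximal ideal space}, J. Funct. Anal. \textbf{25} (1977), 366--390.
\item[{[RR88]}] Rosay, J.-P., and W. Rudin, \emph{Holomorphic maps from $\C^n$ to $\C^n$}, Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.
\item[{[Sp66]}] Spanier, E. H., ``Algebraic Topology,'' McGraw-Hill, 1966.
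\item[{[TV00]}] T\'oth, \'A., and D. Varolin, \emph{Holomorphic diffeomorphisms of complex semisimple Lie groups}, Invent. Math. \textbf{139} (2000), 351--369.
\item[{[Va00]}] Varolin, D., \emph{The density property for complex manifolds and geometric structures II}, Internat. J. Math. \textbf{11} (2000), 837--847.
\item[{[Wo05]}] Wold, E. F., \emph{Fatou--Bieberbach domains}, Internat. J. Math. \textbf{16} (2005); arXiv:math/0410212.
\item[{[Za74]}] Zakharyuta, V. P., \emph{Extremal plurisubharmonic functions, Hilbert scales, and the isomorphism of spaces of analytic functions of several variables, I, II}, Teor. Funktsi\u{\i} Funktsional. Anal. i Prilozhen. \textbf{19} and \textbf{21} (1974).
\end{description}
\endgroup

\end{document}
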